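\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Succinct Linear Multiset Sketches with Optimal Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{linear multiset sketch} compresses a vector $v\in\Z^u$ so that $v$ can be recovered whenever it has at most $n$ non-zero entries, each of absolute value at most $L$. Let $\OPT$ be the information-theoretic minimum size. The Stuffed IBLT of Klausen, Pagh and Walzer uses $(1+\eps)\OPT$ bits, fails with probability $O(n^{-c})$ and has update time $O(c/\eps^3)$, for fixed $\eps$ and $c$ and for $u\ge n^{1+\Omega(1)}$.

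We reduce the update time, and the decoding time per key, to $O(\log(1/\eps)+\log^2c)$, for all $u\ge n$ and all $L$. The parameters need not be constant. For quasi-polynomial $u$ and $L$ we obtain $\OPT+o(n)$ bits with update time $O(\log\log n)$. The best previous sketch had $\OPT+O(n)$ bits and polylogarithmic update time, for sets. For polynomial universes, a fixed non-explicit table removes the dependence on $c$, down to failure probability $2^{-n^{\Omega(1)}}$.

We also prove a matching cell-probe lower bound for the dependence on $\eps$. It holds for all data structures, including adaptive, non-linear and amortised ones. Earlier bounds assumed predetermined write locations. Under that assumption we determine the dependence on $c$ as well: it is $\Theta(\min\{\sqrt c,\log u/\log n\})$.
\end{abstract}

\section{Introduction}

We identify a signed multiset of \emph{keys} from $[u]=\{0,\dots,u-1\}$ with its vector $v\in\Z^u$ of multiplicities. A \emph{linear sketch} is a random homomorphism $S$ from $\Z^u$ to a finite abelian group. An \emph{update} $(x,f)$ adds $f$ copies of $x$, and so adds $f\cdot S(e_x)$ to the sketch. For a \emph{capacity} $n$ and a \emph{multiplicity limit} $L$, decoding should recover each fixed member of
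\[
\V(u,n,L)=\{v\in\Z^u:\|v\|_0\le n,\ \|v\|_\infty\le L\}
\]
with high probability. Between decoding requests, $v$ may be arbitrary. With logarithms to base two, put
\[
\OPT=\log|\V(u,n,L)|,\qquad b=\OPT/n,\qquad w=\lceil\log(2uL)\rceil,\qquad \lambda=(\log n)^{1/7}.
\]
We have $b\le w$, and $b=\Theta(w)$ when $u\ge n^{1+\Omega(1)}$.

We use a word RAM with $w$-bit words and standard arithmetic. Decoding also performs $O(\sqrt n)$ modular inversions, which we count at unit cost as in \cite{KPW}. If $w\le\sqrt n$, Euclid's algorithm performs them within the stated time. Initialisation time is not counted.

\begin{theorem}\label{thm:main}
There are absolute constants $\gamma>0$ and $n_0$ with the following property. For all $u\ge n\ge n_0$, $L\ge1$, $2^{-\lambda}\le\eps\le\frac12$ and $1\le c\le n^\gamma$ there is a linear sketch such that:
\begin{itemize}
\item Decoding recovers each $v\in\V(u,n,L)$ with probability $1-O(n^{-c})$.
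\item Updates take time $O(t)$ in the worst case and decoding takes expected time $O(nt)$, where
\[t=1+\frac bw\log\frac1\eps+\log^2c.\]
\item The space is $(1+\eps)\OPT+O(n/\lambda)$ bits, including all hash functions and tables.
\end{itemize}
\end{theorem}

This contains the main theorem of Klausen, Pagh and Walzer \cite{KPW} and improves its dependence on both $\eps$ and $c$ exponentially. It also drops their conditions $2L<u$ and $u\ge n^{1+\Omega(1)}$. If $w\le2^{\lambda/2}$, for instance if $u,L\le2^{\polylog n}$, we may take $\eps=w^{-2}$. For constant $c$ this gives
\[
\OPT+o(n)\text{ bits},\qquad\text{update time }O(\log w),\qquad\text{decoding time }O(n\log w).
\]

Theorem~\ref{thm:main} keeps $O(c)$ pending updates in a buffer. Our second construction has no buffer. Call updates \emph{direct} if the words that they may change are determined by the key and the random seed. Put
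\[\tau=\min\{\sqrt c,\ \log u/\log n\}.\]

\begin{theorem}\label{thm:direct}
Suppose in addition that $\tau\le\sqrt{\log n}$ and $c\le n^{\gamma/\tau}$. Then Theorem~\ref{thm:main} holds with direct updates and $t=\frac bw\log\frac1\eps+\tau$. The sketch stores one table that depends only on $u,n,c$ and whose existence is proved non-constructively.
\end{theorem}

The hypotheses hold for all $u$ if $c\le\log n$. If $u\le n^{O(1)}$ then $\tau=O(1)$, and they allow failure probability $2^{-n^{\Omega(1)}}$.

\paragraph{Are these bounds optimal?} The dependence on $\eps$ is optimal among all data structures, and the dependence on $c$ is optimal for direct updates.

\begin{theorem}[Informal version of Theorems~\ref{thm:lb} and~\ref{thm:lbdirect}]
Let $\eps\ge\max\{1/b,n/u,1/n\}$. Every data structure for this problem with $(1+\eps)\OPT$ bits needs $\Omega(\frac bw\log\frac1\eps)$ amortised cell probes per update. With direct updates and failure probability $n^{-c}$, it also needs update time $\Omega(\tau)$.
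\end{theorem}

Where the ranges overlap, the optimal update time is therefore $\Theta(1+\frac bw\log\frac1\eps)$ for polynomial universes, and $\Theta(\frac bw\log\frac1\eps+\tau)$ for direct updates. In particular, the time $O(\log w)$ above is optimal when $u\ge n^{1+\Omega(1)}$, even if $O(n)$ redundant bits are allowed. We do not know whether the term $\log^2c$ is needed on the word RAM for larger universes.

\paragraph{Applications.} In set reconciliation, two parties subtract their sketches and decode the difference. Theorem~\ref{thm:main} lets them do so with $o(1)$ wasted bits per differing key. Straggler identification \cite{EG} and the other applications listed in \cite{KPW} benefit in the same way.

\subsection{Previous Work}

\begin{table}[htb]
\centering\small
\caption{Sketches for $u=n^{1+\Theta(1)}$, with constant factors omitted from running times. The notes mark sketches for sets (\textsc{s}), free shared randomness (\textsc{r}), constant $\eps$ (\textsc{f}), and a non-explicit table (\textsc{t}).}\label{tab}
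\medskip
\begin{tabular}{llllll}
\toprule
reference & bits & update & decoding & failure & notes\\
\midrule
XYZ-Sketch \cite{XYZ} & $(1+\eps)n\log u$ & $\log\frac1\eps$ & $n\log u\log^{3/2}\frac1\eps$ & small constant & \textsc{s r f}\\
Stuffed IBLT \cite{KPW} & $(1+\eps)\OPT$ & $c/\eps^3$ & $cn/\eps^3$ & $n^{-c}$ & \textsc{f}\\
Liu et al.\ \cite{LXYZ} & $\OPT+O(n)$ & $\polylog n$ & $n^{1+o(1)}$ & $2^{-n^{1-\Omega(1)}}$ & \textsc{s r}\\
\midrule
Theorem~\ref{thm:main} & $(1+\eps)\OPT$ & $\log\frac1\eps+\log^2c$ & $n(\log\frac1\eps+\log^2c)$ & $n^{-c}$ &\\
Theorem~\ref{thm:main} & $\OPT+o(n)$ & $\log\log n$ & $n\log\log n$ & $n^{-\Theta(1)}$ &\\
Theorem~\ref{thm:direct} & $(1+\eps)\OPT$ & $\log\frac1\eps$ & $n\log\frac1\eps$ & $2^{-n^{\Omega(1)}}$ & \textsc{t}\\
\bottomrule
\end{tabular}
\end{table}

Algebraic sketches \cite{MTZ,BPS} never fail but have slow updates. Invertible Bloom lookup tables (IBLTs) \cite{EG,GM} are fast but lose a constant factor in space. Table~\ref{tab} lists the three recent constructions closest to ours.

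Xu et al.\ \cite{XYZ} combine spatial coupling with cells of capacity larger than one. They already achieve update time $O(\log(1/\eps))$, for uniformly random set differences and relative to $n\log u$ bits, which exceeds $\OPT$ by about $n\log n$. The Stuffed IBLT \cite{KPW} approaches $\OPT$ itself. Liu, Xu, Yang and Zhou \cite{LXYZ} reduce the redundancy for sets to $O(n)$ bits. We improve on their redundancy, update time and decoding time. Their sketch retains some advantages: it is $\F_2$-linear, its decoding time is worst-case, and it allows smaller failure probabilities and, at redundancy $O(n)$, larger universes.

\paragraph{Lower bounds.} Klausen et al.\ show that peeling-based sketches need time $\Omega(c)$ for failure probability $n^{-c}$. Our sketches avoid this bound because their last keys are not recovered by peeling. Xu et al.\ prove an $\Omega(\log(1/\eps))$ bound, and rule out zero error, for sketches with predetermined write locations and order-independent state. They note that adaptive write locations are not covered. The turnstile lower bounds of Larsen, Nelson and Nguyen \cite{LNN} also assume non-adaptivity. Alman and Yu \cite{AY} show that buffering can beat such bounds, as it does here for the dependence on $c$.

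\subsection{Technical Overview}

\begin{description}
\item[Locating keys before peeling.] An IBLT cell must reveal whether it holds a single key, and this costs bits. We instead recover a short prefix and fingerprint of every key from a separate \emph{index}. The rest of each key is then an erasure at a known position. No information is stored twice. Known positions also play a central role in the ``hints'' of \cite{LXYZ}.
\item[Spatial coupling with short blocks.] The erasures are recovered by peeling a spatially coupled hypergraph \cite{KRU,Wal}, with cells of larger capacity as in \cite{XYZ}. We need overhead $\eta$ already with $\poly(1/\eta)$ edges. We prove this using a two-sided version of Kim's cut-off line \cite{Kim} (see also \cite{JL}) and the potential method of \cite{YJNP}.
\item[Splitting and quotienting.] As in \cite{KPW}, keys are split into blocks that share hash functions \cite{DR}, and a block's address stores part of each key \cite{Cle,DMPP}.
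\item[Backyard and stash.] Lost keys are recovered by smaller sketches \cite{FLOS,BKW}. The last one is algebraic, as in \cite{BKW}, and is updated in batches \cite{BPS,AY}.
\item[Entropy of sums.] For the lower bound we adapt the reduction from turnstile algorithms to linear sketches \cite{Gan,LNW}. We then apply the proof of the Kaimanovich--Vershik inequality \cite{KV}, conditioned on the memory cells that several batches of updates all leave untouched.
\end{description}

\subsection{Outline}
Section~\ref{sec:overview} describes the layers of the sketch and Section~\ref{sec:prelim} states our tools. Section~\ref{sec:ds} proves Theorems~\ref{thm:main} and~\ref{thm:direct}. Section~\ref{sec:lb} proves the lower bounds. The appendices prove the lemmas on peeling and hashing.

\section{Overview of our Construction}\label{sec:overview}

Every update is applied to a constant number of independent layers. Each layer outputs an estimate $\hat v$ of its input $v$, with \emph{error} $\|\hat v-v\|_0$. The estimate is subtracted from all later layers, so the next layer only has to recover $v-\hat v$. Let $\eta\approx\eps^2$.

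\paragraph{Layer 1: Almost all keys.} This layer uses $(1+O(\eta))\OPT+O(n/\lambda)$ bits and has error $O(\eta n)$. It is the only layer whose running time depends on $\eps$.

\paragraph{Layers 2 and 3: A polynomial reduction.} A constant factor of space per remaining key is now affordable. Layer~2 uses table lookups to reduce the error until each remaining key can be given $O(1)$ words. Layer~3 uses small IBLTs to reduce it to $O(n^{1-\gamma})$.

\paragraph{Layer 4: The backyard.} A constant number of sparsely filled tables reduce the error to $O(c)$, and a stash recovers what remains.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\gamma$ is a sufficiently small absolute constant and, in the upper bounds, $n$ is sufficiently large. Constants in expressions $O(\gamma)$ do not depend on $\gamma$. Put $\beta=\log(2Lu/n)$. From $(2Lu/n)^n\le|\V(u,n,L)|\le(2eLu/n)^n$ we get
\begin{equation}\label{eq:b}
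1\le\beta\le b\le\beta+2,\qquad w\le b+\log n+1.
\end{equation}
Concatenating vectors shows that
\begin{equation}\label{eq:concat}
\lfloor n/N\rfloor\cdot\log|\V(u',N,L)|\le\log|\V(u,n,L)|\qquad\text{if }u'\le uN/n.
\end{equation}
Cells are packed at bit level. Inverting $k$ numbers modulo one prime takes one inversion and $O(k)$ multiplications, using prefix products.

\subsection{Hash Functions and the Stash}

Fix a power of two $2^j$ between $(2uL)^{16}$ and twice that value, and a prime $P\equiv1\pmod{2^j}$ with $\log P=O(w)$. It exists by Linnik's theorem. To hash into a range $[m]$ with $m\le u$, we reduce an element of $\F_P$ modulo $m$. Each value then has probability at most $(1+1/n)/m$. Pairwise independent functions are random affine maps. Let $s=2\lceil4c/\gamma\rceil$.

\begin{lemma}[Appendix~\ref{app:hash}]\label{lem:tools}
The following exist, each using $O(\sqrt n)$ words.
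\begin{enumerate}
\item A \emph{strong hash function} $h:[u]\to\F_P$, drawn in two stages. For each fixed set $X$ of at most $n$ keys, with probability $1-O(n^{-c})$ the first stage determines at most $s$ \emph{exceptional} keys such that, over the second stage, $h$ is $2s$-independent on the rest of $X$.
\item A \emph{stash}: a linear sketch that recovers each vector in $\F_P^u$ with at most $25s$ non-zeroes with probability $1-O(n^{-c})$, in expected time $O(\sqrt n)$.
\end{enumerate}
A batch of $s$ evaluations of $h$, or of $s$ stash updates, takes time $O(s(1+\log^2c))$. Under the hypotheses of Theorem~\ref{thm:direct} there is an alternative with one fixed table, in which each evaluation and update takes time $O(\tau)$ and updates are direct.
\end{lemma}

We use the bound of Bellare and Rompel \cite[Lemma 2.3]{BR}: if $X$ is a sum of $s$-independent variables in $[0,1]$ and $s\ge4$ is even, then
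\begin{equation}\label{eq:br}
\Pr[|X-\E X|\ge a]\le8\big((s\,\E X+s^2)/a^2\big)^{s/2}.
\end{equation}
We also use that $[x,x+y]$ contains $\Theta(y/\log x)$ primes when $x$ is large and $x^{2/3}\le y\le x$ \cite{Hux}.

\subsection{Peeling}

Consider a hypergraph whose vertices are cells. \emph{$K$-peeling} repeatedly picks a cell contained in at most $K$ remaining edges and removes these edges. The edges that are left form the \emph{core}. The core does not depend on the order of removals, and can only grow when edges are added.

\begin{lemma}[Appendix~\ref{app:peel}]\label{lem:peel}
There are absolute constants $C_0$ and $\eta_0$ with the following property. Let $0<\eta\le\eta_0$, and let $d\ge10$, $K\ge1$ and $N\ge\eta^{-C_0}$ be integers with $4\ln(1/\eta)\le dK\le1/\eta$. Then there are $m\le(1+O(\eta))N/K$ and a distribution $\D$ on subsets of $[m]$ of size at most $d$ such that $K$-peeling $N$ independent samples leaves $O(\eta N)$ edges in expectation.
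\end{lemma}

\begin{lemma}\label{lem:sparse}
If each of $N$ edges consists of four independent uniform cells from $[13N]$, then $1$-peeling leaves at most two edges in expectation.
\end{lemma}
\begin{proof}
A core with $i$ edges covers at most $2i$ cells. With $m=13N$, its probability is at most $\binom Ni\binom m{2i}(2i/m)^{4i}\le(4e^3iN/m^2)^i\le2^{-i}$. Finally, $\sum_ii2^{-i}=2$.
\end{proof}

\section{The Data Structure}\label{sec:ds}

A \emph{block sketch} for $\V(u',N,L)$ is a linear sketch whose decoder always outputs a member of this set. It outputs $0$ if it exceeds its time bound or obtains an invalid vector. It has \emph{loss} $\xi$ if its expected error is at most $\xi$ for every input in $\V(u',N,L)$. Its \emph{seed} consists of its hash functions and tables. The seed must fit in $n^{1/4}$ words and is not counted in its size.

\subsection{From Blocks to a Sketch}

\begin{lemma}[Splitting]\label{lem:split}
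Let $n^{0.9}\le n'\le n$, $n^{-\gamma}\le\eta\le1$, $2/\eta\le N\le n^\gamma$ and $u'=\lfloor uN/n'\rfloor$. Suppose we have a block sketch for $\V(u',N,L)$ with loss $\xi$. Then there is a sketch consisting of $(1+O(\eta))n'/N$ blocks and $O(\sqrt n)$ further words that, on each $v\in\V(u,n',L)$, has error $O((\xi+\eta^{-2})n'/N)$ with probability $1-O(n^{-c})$. Its output always has $O(n')$ non-zeroes, all in $[-L,L]$.

Besides the work inside the blocks, each update and each decoded key costs one evaluation of a strong hash function and constant time.
\end{lemma}
\begin{proof}
Use $R=\lceil n^{1/4}\rceil$ \emph{groups} of $B=\lceil(1+\eta)n'/(RN)\rceil$ blocks each. Group $i$ has an independent seed, shared by its blocks, and a pairwise independent function $h_i$. As $RBu'\ge(1+\eta)(1-1/N)u\ge u$, we can write a key as $(a_1,a_2,r)\in[R]\times[B]\times[u']$. With a strong hash function $h$, we store it under the \emph{name} $r$ in
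\[
\text{group }i=(a_1+h(a_2,r))\bmod R,\qquad\text{block }j=(a_2+h_i(r))\bmod B.
\]
From $(i,j,r)$ we can compute $a_2$ and then $a_1$. Decoded keys outside $[u]$ are discarded.

Each pair $(a_2,r)$ contributes at most one key to a given group. Apart from at most $s$ exceptional pairs, the load of a group is thus a sum of $s$-independent indicators with mean at most $(1+1/n)n'/R$. Apply \eqref{eq:br} with $a=\eta n'/(8R)$, which gives probability at most $8n^{-s/4}$. Hence with probability $1-O(n^{-c})$ all groups have load at most $(1+\eta/4)n'/R$. Fix such an $h$.

The load $\ell$ of a block is a sum of pairwise independent indicators, one per name, with mean $\mu\le N/(1+\eta/2)$. Since $\ell/(\ell-\mu)^2$ decreases for $\ell>\mu$,
\[
\E[\ell\cdot\mathbf 1_{\ell>N}]\le N\operatorname{Var}(\ell)/(N-\mu)^2\le9/\eta^2.
\]
An overloaded block has error at most $2\ell$. So each block has expected error at most $\xi+18/\eta^2$. The errors of the groups are independent and each is $O(n'/R)$. By Hoeffding's inequality, their sum exceeds its mean by $n'/N$ with probability $\exp(-\Omega(R/N^2))\le n^{-c}$.
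\end{proof}

\subsection{A Block Sketch using Table Lookups}

\begin{lemma}[Table cell]\label{lem:table}
Let $q>2L$ be prime, $0<\delta<1$ and $\V'=\V(u',N,L)$. There is a block sketch of at most $\log|\V'|+\log(q/\delta)+1$ bits that recovers each $v\in\V'$ with probability $1-\delta$ and depends only on $v\bmod q$. If its size is at most $4\gamma\log n$, then updates take time $O(1)$ and decoding takes time $O(N)$.
\end{lemma}
\begin{proof}
Apply a uniformly random linear map $\F_q^{u'}\to\F_q^\ell$, where $\ell$ is minimal with $q^\ell\ge|\V'|/\delta$. Members of $\V'$ are distinct modulo $q$, so another member has the same image as $v$ with probability at most $\delta$. Under the size bound, tables of $n^{O(\gamma)}$ words list the result of every update and a decoding of every image.
\end{proof}

\subsection{A Block Sketch with Checksums}

The next sketch is an IBLT \cite{GM} with random moduli, which accommodate arbitrary $L$.

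\begin{lemma}[Checksum block]\label{lem:check}
Let $N\le n^\gamma$ be large, $m\le13N$ and $d\le N$. Let $\D$ be a distribution on subsets of $[m]$ of size at most $d$, such that $1$-peeling $N$ samples leaves at most $\xi$ edges in expectation. There is a block sketch for $\V(u',N,L)$ with loss $\xi+O(1)$ that has $m$ cells of $\log(2Lu')+O(\log N+\log\log4L)$ bits. Updates take time $O(d)$. Decoding takes $O(dN)$ steps, including inversions.
\end{lemma}
\begin{proof}
Let $Z=N^5\lceil\log4L\rceil^2$, and choose uniformly random primes $q\in[Z,2Z]$ and $Q\in[Zu',2Zu']$. Each range contains $\Omega(N^2\log4L)$ primes. The non-zero entries of $v$ have at most $N\log L$ prime factors in total. So with probability $1-O(1/N)$, neither prime divides any of them.

Take pairwise independent $h_1,h_2:[u']\to[N^6]$. Use $h_1(r)$ to look up an edge $H_r$ in a table of independent samples from $\D$. Use $h_2(r)$ to look up $\phi(r)$ in a table of independent uniform elements of $\F_q$. With probability $1-O(1/N)$, $h_1$ is injective on the support of $v$, and the edges are then independent.

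An update $(r,f)$ adds $(f,fr,f\phi(r))\in\Z_{2L+1}\times\F_Q\times\F_q$ to each cell in $H_r$. To test a cell, read its first component as $f\in[-L,L]$. If $Q\nmid f$, divide the second component by $f$ to obtain $r'$. Accept $(r',f)$ if $r'\in[u']$ and the third component is $f\phi(r')$. The decoder subtracts accepted pairs and retests the affected cells.

Compare this with the process in which an oracle identifies the cells holding one key. That process makes $O(dN)$ tests and is independent of $q,Q,h_2,\phi$. Our test is correct on cells with at most one key. A cell with two or more keys contains some $r\ne r'$. Except with probability $O(N^{-5})$, the value $h_2(r)$ differs from the $h_2$-values of $r'$ and of the other keys in the cell. The test then accepts with probability $1/q\le N^{-5}$. So the two processes agree with probability $1-O(1/N)$. Otherwise the error is at most $2N$.
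\end{proof}

\subsection{A Block Sketch with an Index}

Let $2^{-2\lambda}\le\eta\le\eta_0$, decreasing $\eta_0$ if necessary. Put $N=\lceil2^{C\lambda}\rceil$ with $C=\max\{2C_0,6\}$, and $u'=\lfloor uN/n\rfloor$.

\begin{lemma}[Main block]\label{lem:block}
There is a block sketch for $\V(u',N,L)$ with loss $O(\eta N)$ and size $(1+O(\eta))Nb+O(N/\lambda)$. Updates take time $O(d)$ and decoding takes $O(dN)$ steps, including inversions, where $d=O(1+\frac bw\log\frac1\eta)$.
\end{lemma}
\begin{proof}
Put
\[
K=\max\big\{1,\min\{\lceil\log\tfrac1\eta\rceil,\lfloor\gamma(\log n)/b\rfloor\}\big\},\qquad d=10+\lceil4\ln(\tfrac1\eta)/K\rceil.
\]
By \eqref{eq:b}, either $K\ge\log(1/\eta)$ or $K=\Omega(w/b)$, so $d$ is as claimed. Lemma~\ref{lem:peel} applies and gives $m$ and $\D$.

If $b>2^{3\lambda}$, then $K=1$ and we use Lemma~\ref{lem:check}. Its cells have $b+O(\lambda+\log b)=(1+O(\eta))b$ bits, as required. From now on assume $b\le2^{3\lambda}$, so that $\log L\le N$.

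\paragraph{Splitting names.} If $u'\le N^9$, put $k=0$, $Q=1$ and $A=u'$. Otherwise choose $k$ with $N^3\le u'/2^k<2N^3$, let $Q$ be a uniformly random prime in $[(1-1/N)2^k,2^k]$, and put $A=\lceil u'/((1-1/N)2^k)\rceil$. In both cases $N\le A\le N^9$ and $AQ\ge u'$.

Write a name as $r=aQ+y$ with $a\in[A]$ and $y\in[Q]$. Its \emph{slot} is
\[\sigma=\pi\big((a+h(y))\bmod A\big),\]
where $h$ is pairwise independent and $\pi$ is a stored uniformly random permutation of $[A]$. The pair $(\sigma,y)$ determines $r$. Names with the same $y$ have different slots. Names with different $y$ exist only if $A\ge N^3$, and share a slot with probability at most $2/A$. So with probability $1-O(1/N)$ the stored keys occupy distinct slots.

\paragraph{Splitting multiplicities.} If $L\le N^{20}$, put $k'=0$, $q'=1$ and $L_1=L$, and take any prime $q\in(2L,4L]$. Otherwise choose $k'$ with $N^6\le2L/2^{k'}<2N^6$ and a prime $q'\in[(1-1/N)2^{k'},2^{k'}]$. Let $q$ be a uniformly random prime in $[x,(1+1/N)x]$, where $x=(2L+1)/q'$, and put $L_1=(q-1)/2$.

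In both cases $q$ and $q'$ are coprime and $qq'>2L$. So the residues modulo $q$ and $q'$ determine a multiplicity. Each random prime is drawn from at least $N^4$ candidates, while the non-zero entries of $v$ have at most $N^2$ prime factors in total. With probability $1-O(1/N)$, no such entry is divisible by $q$, or by $Q$ when $Q>1$. Assume this and that the slots are distinct.

\paragraph{The index.} Let $z_\sigma$ be the total multiplicity in slot $\sigma$, reduced modulo $q$ to $(-q/2,q/2)$. Then $z\in\V(A,N,L_1)$, and its support is exactly the set of occupied slots. Because of $\pi$, this is a uniformly random set of its size.

Put $N_1=\lceil\lambda^5\rceil$ and $\alpha=C'/\lambda^2$ for a large constant $C'$. Divide the slots into intervals of length $A_1=\lfloor(1-\alpha)AN_1/N\rfloor$. There are $(1+O(\alpha))N/N_1$ of them. Store each interval of $z$ in a table cell for $\V(A_1,N_1,L_1)$ with $\delta=N^{-2}$. Such a cell has $O(N_1\lambda)=o(\log n)$ bits, so Lemma~\ref{lem:table} gives constant update time.

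The load of an interval is hypergeometric with mean at most $(1-\alpha)N_1$. It exceeds $N_1$ with probability $\exp(-\Omega(\alpha^2N_1))\le N^{-2}$. Thus we recover $z$ with probability $1-O(1/N)$. By \eqref{eq:concat} and $\log|\V(A,N,L_1)|=O(N\lambda)$, the index has size at most
\begin{equation}\label{eq:index}
(1+O(\alpha))\log|\V(A,N,L_1)|+O(\lambda N/N_1)=\log|\V(A,N,L_1)|+O(N/\lambda).
\end{equation}

\paragraph{The payload.} Each slot $\sigma$ has a stored independent edge $H_\sigma\sim\D$. Each of the $m$ payload cells holds $K$ elements of $\Z_Q\times\Z_{q'}$. An update $(r,f)$ adds $(\sigma^j(fy,f))_{0\le j<K}$ to each cell in $H_\sigma$.

Once it knows $z$, the decoder knows the hypergraph of occupied slots and can $K$-peel it. Each of $Q,q'$ is either $1$ or a prime larger than $A$. So a cell with at most $K$ remaining slots yields their pairs $(fy,f)$ by solving a Vandermonde system. For $K=1$ no computation is needed. For $K\ge2$ we have $k+k'\le2b$, as shown below, so a cell has at most $2\gamma\log n$ bits. A list of $K$ slots has $O(\lambda^2)$ bits. Hence updates and solutions can be tabulated in $n^{O(\gamma)}$ words.

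For each peeled slot we obtain $f$ by Chinese remaindering, then $y$ by division modulo $Q$, and then $r$. The loss is $O(\eta N)$ by Lemma~\ref{lem:peel}.

\paragraph{Space.} We claim that
\begin{equation}\label{eq:nowaste}
\log|\V(A,N,L_1)|+N(k+k')\le\log|\V(u',N,L)|+O(1).
\end{equation}
If $k=k'=0$, the two sets are equal. Otherwise $A\ge2N$ or $L_1\ge N$. Then the terms $\binom Ai(2L_1)^i$ at least double with each step up to $i=N$, so $|\V(A,N,L_1)|\le2\binom AN(2L_1)^N$. Our choices give
\[A2^k\le(1+O(1/N))u',\qquad L_12^{k'}\le(1+O(1/N))L.\]
The first inequality implies $\binom AN2^{kN}=O(\binom{u'}N)$, since either $k=0$ and $A=u'$, or $u'>N^9$. The second implies $(2L_12^{k'})^N=O((2L)^N)$. This proves \eqref{eq:nowaste}.

By \eqref{eq:concat}, the right side of \eqref{eq:nowaste} is at most $(1+\eta)Nb+O(1)$. In particular $k+k'\le2b$. The payload takes $mK(k+k')\le(1+O(\eta))N(k+k')$ bits. Adding \eqref{eq:index} gives the claimed size.
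\end{proof}

\subsection{The Backyard}

A \emph{level} is a table with a hash function. An update $(x,f)$ adds $(f,fx)\in\F_P^2$ to the cell of $x$. To \emph{read} a cell $(f,g)$ with $f\ne0$ is to output $f$ copies of $g/f$, provided this is a key. A cell with one key is read correctly. A cell with $a\ge2$ keys causes at most $a+1\le4\lfloor a/2\rfloor$ errors. So reading a level has error at most four times the maximum number of disjoint colliding pairs.

\begin{lemma}[Backyard]\label{lem:back}
There is a sketch of $O(n^{1-\gamma/2})$ words that recovers each vector in $\F_P^u$ with $O(n^{1-\gamma})$ non-zeroes with probability $1-O(n^{-c})$. It consists of $O(1)$ levels with strong hash functions and one stash.
\end{lemma}
\begin{proof}
Use $\lceil5/\gamma\rceil$ independent levels with $m=\lceil n^{1-\gamma/2}\rceil$ cells. Suppose a level's input has $\ell=O(n^{1-\gamma})$ non-zeroes, where $\ell\ge1$. Among the non-exceptional keys, the expected number of sets of $s$ disjoint colliding pairs is at most $(\ell^2/m)^s/s!$. If there are $s+y$ disjoint colliding pairs, there are at least $y^s/s!$ such sets. For $y=\lceil\ell n^{-\gamma/4}\rceil$, this has probability at most $(\ell n^{\gamma/4}/m)^s\le n^{-c}$.

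Otherwise the error is at most $4(2s+y)\le\ell n^{-\gamma/5}+12s$, counting the exceptional keys. After all levels at most $25s$ non-zeroes remain, and the stash recovers them.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:direct}}

Let $\eta=\min\{\eps,\eps_1\}^2$ for a small absolute constant $\eps_1$.

\paragraph{Layer 1.} Apply Lemma~\ref{lem:split} with $n'=n$ to the block of Lemma~\ref{lem:block}. This takes $(1+O(\eta))\OPT+O(n/\lambda)$ bits. The remaining vector lies in $\V(u,n_1,2L)$ for some $n_1=\Theta(\eta n)$ with $n_1\le n$.

\paragraph{Layer 2.} Put $\beta_1=\log(4Lu/n_1)\le b+O(\log(1/\eta))$ and $n_2=\min\{n_1,\lceil C_1n_1\beta_1/\log n\rceil\}$, for a large constant $C_1$. If $n_2=n_1$, skip this layer. Otherwise $N=\lfloor\gamma(\log n)/\beta_1\rfloor$ is at least $2$. Take a table cell for $\V(\lfloor uN/n_1\rfloor,N,2L)$ with $q\in(4L,8L]$ and $\delta=1/N$. It has at most $4N\beta_1\le4\gamma\log n$ bits and loss at most $2$. Lemma~\ref{lem:split}, with $n'=n_1$ and slack parameter $1$, gives a sketch of $O(n_1\beta_1)$ bits and error $O(n_1/N)\le n_2$. In either case the remaining vector lies in $\V(u,n_2,4L)$.

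\paragraph{Layer 3.} Combine Lemmas~\ref{lem:sparse} and~\ref{lem:check} with $N=\lfloor n^\gamma\rfloor$ and limit $4L$. Apply Lemma~\ref{lem:split} with $n'=n_2$ and slack parameter $1$. The error is $O(n^{1-\gamma})$. The space is $O(n_2w)$, which is $O(n_1\beta_1)$ because $w\le\beta_1+\log n$.

\paragraph{Layer 4.} Lemma~\ref{lem:back} recovers the remaining vector modulo $P$. Summing the outputs of all layers gives $v\bmod P$, and hence $v$. The input of each layer is independent of that layer's seed, so the total failure probability is $O(n^{-c})$.

\paragraph{Space.} Layers 2 and 3 take $O(\eta\log(1/\eta))\OPT$ bits. The backyard, the seeds and the buffers below take $O(n^{1-\gamma/2})$ words, which is at most $\eta\,\OPT$ bits by \eqref{eq:b}. For small enough $\eps_1$, the total is at most $(1+\eps)\OPT+O(n/\lambda)$.

\paragraph{Time.} An update costs $O(1+\frac bw\log\frac1\eps)$ steps, $O(1)$ strong hash evaluations and one stash update. For Theorem~\ref{thm:direct} we perform these immediately, and all write locations depend only on the key and the seed. For Theorem~\ref{thm:main} we keep two buffers of $s$ updates. While one fills, the other is processed as a batch, at $O(t)$ steps per arriving update.

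To decode, flush the buffers and work on a copy. The layers output $O(n)$ entries in total. Subtracting them from later layers takes time $O(nt)$, and merging them by hashing takes expected time $O(n)$. The blocks of a group share their primes, so we decode them in lockstep and batch their inversions. This leaves $n^{1/4+O(\gamma)}$ inversions in the blocks, one per level, and $O(\sqrt n)$ in the stash.\qed

\section{Lower Bounds}\label{sec:lb}

We work in the cell-probe model. A data structure has $m$ cells of $w$ bits and a free, read-only random seed. It supports updates $(x,f)$ with $1\le|f|\le L$, and only probes are charged. The decoder is any function of the seed and the memory. The \emph{net vector} of an update sequence is the sum of its updates. The structure has failure probability $\delta$ if, after each fixed sequence with net vector $v\in\V(u,n,L)$, the decoder returns $v$ with probability at least $1-\delta$.

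\begin{theorem}\label{thm:lb}
There is a constant $\eps_0>0$ with the following property. Let $\max\{1/b,n/u,1/n\}\le\eps\le\eps_0$. Every data structure with $mw\le(1+\eps)\OPT$ and failure probability at most $\eps$ has arbitrarily long update sequences on which it makes $\Omega(\frac bw\log\frac1\eps)$ expected probes per update.
\end{theorem}

\subsection{Extracting a Linear Sketch}

The following adapts the argument of \cite{Gan,LNW}.

\begin{lemma}\label{lem:linear}
There are an update sequence $\pi$ with net vector $0$ and, for each seed, a homomorphism $S$ from $\Z^u$ to a finite abelian group, such that:
\begin{enumerate}
\item After $\pi$ and any further updates with net vector $v$, the seed and the memory determine $S(v)$.
\item Each $v\in\V(u,n,L)$ can be recovered from the seed and $S(v)$ with probability at least $1-\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each seed defines an automaton on the memory states, and there are only finitely many such automata. Treating them one at a time, build a sequence that drives each into a terminal strongly connected component. Append the negated updates to obtain $\pi$. Now fix a seed. Let $o$ be the state after $\pi$ and $\mathcal C$ its component.

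Let $\Lambda$ be the set of net vectors of closed walks at $o$. It is closed under addition, and we show that it is a group. Let $y$ be the net vector of a closed walk at $o$ that visits all of $\mathcal C$. Given $z\in\Z^u$, repeat a sequence with net vector $z$ until a state recurs. This gives a closed walk in $\mathcal C$ with net vector $jz$ for some $j\ge1$. So $y+ijz\in\Lambda$ for all $i\ge0$. Taking $z=-y$ and $i=2$, and adding $2j-2$ copies of $y$, shows that $-y\in\Lambda$. Thus every $z$ has a positive multiple in $\Lambda$. For $a\in\Lambda$ we get $-ja\in\Lambda$ for some $j\ge1$, and so $-a=-ja+(j-1)a\in\Lambda$.

Let $S$ be the quotient map onto the finite group $\Z^u/\Lambda$. If two walks from $o$ end in the same state, appending a common walk back to $o$ shows that their net vectors have the same image. This proves the first claim and partitions $\mathcal C$ into classes $\mathcal C_g$, one per group element.

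Sequences with net vector $0$ preserve each class. They also connect any two states of a class: return to $o$, follow a closed walk that makes the total net vector zero, and go to the target. Let $\mathcal Z$ be a finite set of sequences with net vector $0$ that contains the empty sequence and a connecting sequence for every such pair in every automaton. Appending uniform members of $\mathcal Z$ defines an irreducible aperiodic Markov chain on each class.

Run $\pi$, insert $v$, and append $J$ random members of $\mathcal Z$. Decoding succeeds with probability at least $1-\delta$ for every $J$. As $J\to\infty$, the state converges to the stationary distribution on $\mathcal C_{S(v)}$. So we can recover $v$ by sampling from this distribution and running the decoder.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Put $k=\lfloor\frac12\log\frac1\eps\rfloor$ and $B=\lfloor n/k\rfloor$. A \emph{batch} consists of $B$ independent uniform updates. All entropies below are conditioned on the seed.

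\paragraph{$k$ batches nearly fill the memory.} Let $X$ be the net vector of $k$ batches, and put $H^*=H(S(X))$. Write $X=X'+X''$, where $X''$ collects the $j$ updates whose key has occurred earlier. Then $\E j\le n^2/u\le\eps n$.

Given $j$, the vector $X'$ is uniform among the members of $\V(u,n,L)$ with $kB-j$ non-zeroes. So $H(X')\ge\beta(n-k-\eps n)$. The vector $X''$ is described by $j$ and a multiset of $j$ updates. There are at most $(4eLu/j)^j$ such multisets, so concavity gives
\[H(X'')\le H(j)+\eps n(\beta+\log(2e/\eps)),\qquad H(j)=O(\eps n).\]
By Lemma~\ref{lem:linear} and Fano's inequality, $H(S(X'))\ge H(X')-\eps\,\OPT-1$. Also $H^*\ge H(S(X'))-H(X'')$ and $\beta\ge(1-2\eps)b$. Together these give
\begin{equation}\label{eq:full}
H^*\ge(1-O(\eps\log\tfrac1\eps))\OPT,\qquad\Delta:=mw-H^*=O(\eps\log\tfrac1\eps)\OPT.
\end{equation}
The memory determines $S(X)$, so $mw\ge H^*\ge\OPT/2$.

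\paragraph{Few cells are missed by all of $k$ batches.} Run $\pi$ and then any fixed number of batches, at least $k$. Let $M$ be the resulting memory and $Y$ the image under $S$ of the net vector. Then $M$ determines $Y$, and $H(Y)\ge H^*$ because adding an independent summand cannot decrease entropy.

Draw $k$ fresh batches with images $\Xi_1,\dots,\Xi_k$, and run each of them \emph{separately} from $M$. Let $F$ be the set of cells that none of these runs probes. Write $\E|F|=\theta m$ and $\Phi=(F,M|_F)$. Then $H(F)\le m$ and $H(\Phi)\le m+\theta mw$.

The memory after run $j$ agrees with $M$ on $F$ and determines $Y+\Xi_j$. Hence
\[H(Y\mid\Phi)\le(1-\theta)mw,\qquad H(Y+\Xi_j\mid\Phi)\le(1-\theta)mw.\]
On the other hand, $H(Y\mid\Phi,\Xi_j)\ge H(Y)-H(\Phi)$. Therefore
\begin{equation}\label{eq:mi}
I(\Xi_j;Y+\Xi_j\mid\Phi)=H(Y+\Xi_j\mid\Phi)-H(Y\mid\Phi,\Xi_j)\le\Delta+m.
\end{equation}
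Put $T_j=Y+\Xi_1+\dots+\Xi_j$. Then
\begin{align*}
H(T_j\mid\Phi)-H(T_{j-1}\mid\Phi)&\le I(\Xi_j;T_j\mid\Phi)\\
&\le I(\Xi_j;Y+\Xi_j\mid\Phi)+I(\Xi_j;\Xi_{<j}\mid\Phi,Y+\Xi_j)\le\Delta+2m.
\end{align*}
The last step uses \eqref{eq:mi} and bounds the second term by $I(\Xi_j,M,F;\Xi_{<j})\le H(F)$, which holds because $(\Xi_j,M)$ is independent of $\Xi_{<j}$. Finally,
\[H(T_k\mid\Phi)\ge H(\Xi_1+\dots+\Xi_k\mid M,F)\ge H^*-m.\]
Summing over $j$ gives $H^*-m\le(1-\theta)mw+k(\Delta+2m)$, so $\theta mw\le(k+1)(\Delta+2m)$. By \eqref{eq:full} and $1/w\le1/b\le\eps$, we get $\theta=O(\eps\log^2\frac1\eps)$. For small $\eps_0$ this is less than $\sqrt\eps\le2^{-k}$.

\paragraph{Each batch probes many cells.} Suppose that a batch run from $M$ probes $pm$ distinct cells in expectation. The $k$ runs are independent given $M$ and the seed, so Jensen's inequality gives $\theta\ge(1-p)^k$. Hence $p>1/2$.

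Thus, in the sequence consisting of $\pi$ and arbitrarily many batches, every batch after the first $k$ makes more than $m/2$ expected probes. Per update this is $m/(2B)\ge kb/(4w)$. Averaging gives a fixed sequence as claimed.\qed

\subsection{Direct Updates}

\begin{theorem}\label{thm:lbdirect}
Let $n$ be large, $1\le c\le n$ and $m\le n^2$. Suppose that updates of a key change only a set of at most $t$ cells determined by the key and the seed. If the failure probability is at most $n^{-c}$, then $t=\Omega(\tau)$.
\end{theorem}
\begin{proof}
Clearly $t\ge1$, and we may assume $t\le\sqrt c$ and $n^{8t}\le u$. Insert $r=6t\le n$ uniformly random distinct keys, in increasing order, with uniform non-zero multiplicities in $[-L,L]$.

Fix the seed. Some set of at most $t$ cells contains the write locations of $A\ge u/m^t\ge un^{-2t}\ge u^{3/4}$ keys. All $r$ inserted keys are among them with probability at least $((A-r)/u)^r\ge n^{-18t^2}$. There are at least $(2LA/r)^r\ge(2Lu)^{3t}\ge2\cdot2^{tw}$ such inputs, but they lead to at most $2^{tw}$ memory states. So at least half of them are decoded wrongly. Hence $n^{-c}\ge\frac12n^{-18t^2}$, and $c\le19t^2$.
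\end{proof}

\subsection{Can the Lower Bounds be Beaten?}

Buffering beats Theorem~\ref{thm:lbdirect}, as Theorem~\ref{thm:main} shows. In the cell-probe model it removes the dependence on $c$ completely. Processing a full buffer at once probes only $O(s)$ words of the polynomials and power sums in Appendix~\ref{app:hash}. So the amortised cell-probe complexity is $O(1+\frac bw\log\frac1\eps)$ throughout the range of Theorem~\ref{thm:main}, which matches Theorem~\ref{thm:lb}.

\section{Conclusion}

We have determined the trade-off between space and update time down to a constant number of redundant bits per key, in the ranges stated above. The results also answer the questions in \cite{KPW} about large multiplicities, dense inputs and superpolynomially small failure probabilities, and the one about field division when $w\le\sqrt n$. The following remain open.
\begin{enumerate}
\item Can the term $\log^2c$ be removed on the word RAM for all universes? Can it be removed for polynomial universes without a non-explicit table?
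\item Does Theorem~\ref{thm:main} extend to $\eps=n^{-\Omega(1)}$ and to $c=n^{1-\Omega(1)}$?
\item Can decoding take time $O(n)$ independently of $\eps$? Our lower bounds concern only updates.
\end{enumerate}

\appendix

\section{Peeling at High Densities with Short Blocks}\label{app:peel}

We prove Lemma~\ref{lem:peel}. Put
\[
W=\lceil8/\eta^3\rceil,\quad T=\lceil W/\eta\rceil,\quad M=\Big\lceil\frac{(1+3\eta)N}{KT}\Big\rceil,\quad\nu=\frac{dN}T,\quad\mu=\frac\nu M\le\frac{dK}{1+3\eta}.
\]
Choose $C_0$ so large that $d,K,W,T,\mu\le N^{0.01}$ and $N$ is large. The cells form \emph{rows} $1,\dots,T+W-1$ of $M$ cells each, so $m\le(1+O(\eta))N/K$. An edge has a uniform \emph{type} $i\in\{1,\dots,T\}$ and $d$ \emph{sockets}. Each socket independently chooses a uniform row in $\{i,\dots,i+W-1\}$ and a uniform cell in that row. We count the degree of a cell in sockets, which can only enlarge the core.

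Let $g_K(z)=\Pr[\mathrm{Po}(z)\ge K]$ and $g=g_K$. This function is increasing and $1$-Lipschitz. For $y\in[0,1]^\Z$ define
\[
\bar y_i=\frac1W\sum_{j=i}^{i+W-1}y_j,\qquad x_i=\bar y_i^{\,d-1}\mathbf 1_{i\ge1},\qquad\bar x_j=\frac1W\sum_{i=j-W+1}^jx_i.
\]
We first show that every solution of
\begin{equation}\label{eq:sub}
y_j\le g(\mu\bar x_j)+1/W\qquad\text{for all }j\in\Z
\end{equation}
is small. We then derive such a solution from the core.

\subsection{Solutions are Small}

\begin{lemma}\label{lem:poisson}
For all $z\ge0$ we have $g_{K+1}(z)\ge(1-\eta)g(z)^d$.
\end{lemma}
\begin{proof}
If $z\ge(d-3)K$, then $1-g_{K+1}(z)\le2^Ke^{-z/2}\le e^{-dK/4}\le\eta$, using $d\ge10$.

Now let $0<z<(d-3)K$, and put $p=\Pr[\mathrm{Po}(z)=K]$ and $\psi=1-g$. The probabilities of $K-1$ and $K+1$ give $\psi\ge pK/z$ and $g_{K+1}\ge pz/(2K)$. Since $g=g_{K+1}+p$,
\[
\frac p{g_{K+1}}=\frac pg\Big(1+\frac p{g_{K+1}}\Big)\le\frac{z\psi}{Kg}\Big(1+\frac{2K}z\Big)\le(d-1)\frac\psi g.
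\]
Thus $g/g_{K+1}\le(1+\psi/g)^{d-1}=g^{1-d}$, that is, $g_{K+1}\ge g^d$.
\end{proof}

\begin{lemma}\label{lem:potential}
If $y$ satisfies \eqref{eq:sub}, then $y_j^d<\eta$ for all $j$.
\end{lemma}
\begin{proof}
The map $y\mapsto(\min\{1,g(\mu\bar x_j)+1/W\})_j$ is monotone and takes non-decreasing sequences to non-decreasing sequences. Its iterates from the all-ones sequence decrease to a fixed point that dominates $y$. So we may assume that $y$ is non-decreasing and $g(\mu\bar x_j)\le y_j\le g(\mu\bar x_j)+1/W$.

Let $G(x)=\int_0^xg(\mu r)\,dr$ and $a\ge1$. By convexity and $0\le\bar y_i-\bar y_{i-1}\le1/W$,
\begin{align*}
\bar y_a^{\,d}/d&\ge\sum_{i=1}^a\bar y_{i-1}^{\,d-1}(\bar y_i-\bar y_{i-1})\ge\sum_{i=1}^ax_i(\bar y_i-\bar y_{i-1})-\frac1W,\\
G(\bar x_a)&\ge\sum_{i=1}^ag(\mu\bar x_{i-1})(\bar x_i-\bar x_{i-1})\ge\sum_{i=1}^ay_{i-1}(\bar x_i-\bar x_{i-1})-\frac1W.
\end{align*}
Substitute $\bar y_i-\bar y_{i-1}=(y_{i+W-1}-y_{i-1})/W$ and $\bar x_i-\bar x_{i-1}=(x_i-x_{i-W})/W$. The two sums on the right then add up to
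\[\frac1W\sum_{i=a-W+1}^ax_iy_{i+W-1}\ge\bar x_ay_a\ge\bar x_a\,g(\mu\bar x_a).\]
Differentiation shows that $xg(\mu x)-G(x)=\frac K\mu g_{K+1}(\mu x)$. Using Lemma~\ref{lem:poisson} and $(1+3\eta)(1-\eta)\ge1+\eta$,
\[
y_{a+W}^d\ge\bar y_a^{\,d}\ge\frac{dK}\mu g_{K+1}(\mu\bar x_a)-\frac{2d}W\ge(1+\eta)g(\mu\bar x_a)^d-\frac{2d}W\ge(1+\eta)y_a^d-\frac{4d}W.
\]
We have $4d/W\le\eta^2/2$. If $y_a^d\ge\eta$ for some $a$, then from there on $y^d$ grows by $\eta^2/2$ every $W$ positions, which is impossible.
\end{proof}

\subsection{The Core Yields a Solution}

First draw the types and the rows of all sockets. Let $n_j$ be the number of sockets in row $j$, and write $\E n_j=\nu\omega_j$, so $\omega_j\le1$. In each row $j$, throw $n_j$ \emph{balls} independently into its cells. A uniform matching between the sockets and balls of each row then gives the required hypergraph.

Give every socket and ball an independent uniform \emph{label} in $[0,1]$. We expose the matching gradually, and call unmatched objects \emph{open}. Start with $\theta_j=\phi_j=1$ and repeat the first applicable step below. Free choices follow a fixed rule that ignores labels.
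\begin{enumerate}
\item If an edge has both a matched and an open socket, choose such an open socket, say in row $j$. Match it to the open ball of row $j$ with the largest label, and set $\theta_j$ to that label.
\item If a cell, say in row $j$, has between $1$ and $K$ open balls, choose one. Match it to the open socket of row $j$ with the largest label, and set $\phi_j$ to that label.
\end{enumerate}
By induction, given the history, the labels of open objects are independent. In row $j$ they are uniform on $[0,\theta_j]$ for balls and on $[0,\phi_j]$ for sockets. So every partner is chosen uniformly, and the process performs peeling on a correctly distributed hypergraph. When it stops, the edges with open sockets form the core. Let $a_j$ be the final number of open sockets in row $j$, which is also the number of open balls. From now on $\theta_j$ and $\phi_j$ denote final values, and $z_j=\omega_j\theta_j$.

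For a vector $y$, call an edge \emph{$y$-low} if each of its sockets has label at most $y_j$, where $j$ is the socket's row. We extend $y$ by zeroes outside the rows.

\begin{lemma}\label{lem:conc}
With probability $1-O(1/N)$ the following hold for all rows $j$.
\begin{enumerate}
\item[(i)] $a_j\ge\nu z_j\phi_j-N^{0.7}$.
\item[(ii)] $a_j\le\nu z_jg(\mu z_j)+N^{0.7}$.
\item[(iii)] For every $y$, at most $N\max_iy_i^d+N^{0.7}$ edges are $y$-low, and they have at most $\nu y_j\bar x_j+N^{0.7}$ sockets in row $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hoeffding's inequality we may assume $|n_j-\nu\omega_j|\le N^{0.6}$ for all $j$.

(i) A step in row $j$, taken while that row has $a$ open sockets, multiplies $\theta_j\phi_j$ by $U^{1/a}$, where $U$ is uniform and independent of the past. This holds for both kinds of step. The successive values of $\theta_j\phi_j$ are therefore distributed like the decreasing order statistics of $n_j$ uniform variables. By the Dvoretzky--Kiefer--Wolfowitz inequality, $n_j\theta_j\phi_j\le a_j+1+N^{0.6}$ except with probability $\exp(-N^{0.1})$. This gives (i).

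(ii) For fixed $\theta$, count the balls of row $j$ that have label at most $\theta$ and lie in a cell with more than $K$ such balls. At $\theta=\theta_j$ this count includes all open balls. For fixed $\theta$, its mean given $n_j$ is
\[n_j\theta\Pr[\mathrm{Bin}(n_j-1,\theta/M)\ge K]\le\nu\omega_j\theta\,g(\mu\omega_j\theta)+O(N^{0.61}),\]
by Poisson approximation with total variation error at most $n_j/M^2$.

(iii) For fixed $y$, an edge of type $i$ is $y$-low with probability $\bar y_i^{\,d}$. In expectation it contributes $\frac dWy_j\bar y_i^{\,d-1}$ sockets to row $j$ if $i\le j<i+W$, and none otherwise. So the two counts have means at most $N\max_iy_i^d$ and $\nu y_j\bar x_j$.

It remains to make (ii) and (iii) uniform in $\theta$ and $y$. Each count depends on at most $dN$ independent balls or edges, each of which changes it by $O(d+K)$. By McDiarmid's inequality it exceeds its mean by $N^{0.6}$ with probability at most $\exp(-N^{0.15})$. Take a union bound over the at most $(N+1)^{2T}$ choices with coordinates in $\frac1N\Z$. The counts are monotone in $\theta$ and $y$, and rounding up to this grid changes the bounds on the means by $O(N^{0.1})$.
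\end{proof}

Assume the conclusions of Lemma~\ref{lem:conc}. Call row $j$ \emph{dead} if $z_j<N^{-1/8}$. By (ii), a dead row has $a_j\le2\nu N^{-1/8}$. So at most $4dN^{7/8}$ core edges have a socket in a dead row. Put $y_j=0$ on dead rows and $y_j=\phi_j$ on the others. Every other core edge is $y$-low.

Let $j$ be a row that is not dead. Since $\nu\ge N^{0.99}$, (i) and (ii) give
\[y_j\le g(\mu z_j)+N^{-1/8}.\]
Combining (i) and (iii), and allowing for the edges that meet dead rows, gives
\[z_jy_j\le y_j\bar x_j+N^{-1/4}+4d^2N^{7/8}/\nu\le y_j\bar x_j+N^{-1/10}.\]
So $y_j\le N^{-1/20}$ or $z_j\le\bar x_j+N^{-1/20}$. In both cases
\[y_j\le g(\mu\bar x_j)+(\mu+1)N^{-1/20}\le g(\mu\bar x_j)+1/W.\]
Thus $y$ satisfies \eqref{eq:sub}. By Lemma~\ref{lem:potential} and (iii), the core has at most $\eta N+N^{0.7}+4dN^{7/8}\le2\eta N$ edges. The excluded event adds $O(1)$ to the expectation. This proves Lemma~\ref{lem:peel}.\qed

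\section{Constructing the Hash Functions and the Stash}\label{app:hash}

We prove Lemma~\ref{lem:tools}. The polynomial algorithms used here can be found in \cite{GG}.

\subsection{An Algebraic Stash}

Let $k=O(s)$ and $\bar u=\min\{u,\lceil n^{c+2}\rceil\}$. Let $g:[u]\to[\bar u]$ be the identity if $\bar u=u$, and pairwise independent otherwise. It is injective on a fixed set of $k$ keys with probability $1-O(n^{-c})$. Consider the level with hash function $g$. We do not store it. Instead, for each of its two component vectors $V\in\F_P^{\bar u}$, we store the power sums
\[\sum_yV_y\,(y+1)^j,\qquad0\le j<2k.\]
A direct update takes time $O(k)$.

If $V$ has at most $k$ non-zeroes, the Berlekamp--Massey algorithm finds $\prod_{V_y\ne0}(X-y-1)$. If $P\le(\bar u+1)^k$, we find its roots with the Cantor--Zassenhaus algorithm, in $\poly(k)\log P$ expected operations. Otherwise its integer coefficients have known signs and absolute value less than $P$. We can then lift it to $\Z[X]$ and find the roots modulo a prime in $(\bar u,2\bar u]$. A Vandermonde system gives the values $V_y$, and we read the level. The expected time is $\poly(c\log n)=O(\sqrt n)$. We call this the \emph{algebraic stash} of capacity $k$.

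\subsection{The Batched Version}

Let $h$ be a uniformly random polynomial of degree less than $2s$ over $\F_P$. There are no exceptional keys. Use the algebraic stash of capacity $25s$.

By the choice of $P$, the FFT multiplies polynomials of degree $O(s)$ in time $O(s\log s)$. Multipoint evaluation therefore computes $s$ values of $h$ in time $O(s\log^2s)$. The contribution of $s$ updates $(y_i,f_i)$ to the power sums consists of the first $2k$ coefficients of $\sum_if_i/(1-(y_i+1)X)$. A product tree and one power series division compute them in the same time. Neither computation needs field inversions. Finally, $\log^2s=O(1+\log^2c)$.

\subsection{The Direct Version}

\paragraph{Reducing the universe.} Put $\rho=\lceil\tau\rceil$ and $\hat u=n^{8\rho}\le u^{16}$. If $u\le\hat u$, let $g$ be the identity. Otherwise $\tau=\sqrt c$, and we let $g:[u]\to[\hat u]$ be a random polynomial of degree less than $2\rho$, reduced modulo $\hat u$. Among at most $n$ fixed keys, $\rho$ disjoint colliding pairs occur with probability at most $(n^2/\hat u)^\rho\le n^{-c}$. Otherwise fewer than $3\rho\le s$ keys collide. These are the exceptional keys.

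\paragraph{The fixed table.} A simple tabulation function $\Gamma:\Sigma^{D_0}\to\Sigma^D$ is the bitwise XOR of one table entry per input character. We use the following case of Thorup's theorem \cite[Theorem 1(b)]{Tho}, with his $\eps=1/20$. Let $D=120D_0$ and suppose $(D_0+D)^{D_0}=|\Sigma|^{o(1)}$. Then, for random tables, with probability $1-o(1)$ every non-empty set $X$ of at most $|\Sigma|^{1/(5D_0)}$ inputs has more than $0.95D|X|$ distinct pairs $(j,\Gamma(y)_j)$ with $y\in X$.

Take $|\Sigma|=2^{\lfloor(\log n)/4\rfloor}$ and $D_0=40\rho$, so that $[\hat u]$ embeds in $\Sigma^{D_0}$. The hypothesis holds because $\tau\le\sqrt{\log n}$. Also $|\Sigma|^{1/(5D_0)}\ge n^{1/(2000\tau)}\ge25s$, because $c\le n^{\gamma/\tau}$. Fix a good $\Gamma$. Its outputs have $O(w)$ bits, so it is evaluated in time $O(\rho)$.

We view the pairs $(j,\Gamma(y)_j)$ as the $D$ cells of $y$. If $|X|\le25s$, then at most $0.1D|X|$ of the incidences between $X$ and its cells involve a cell shared with another member of $X$.

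\paragraph{The hash function.} Following Siegel \cite{Sie}, let $h(x)=\sum_jT_j[\Gamma(g(x))_j]$ for uniformly random tables $T_j$ over $\F_P$. In every non-empty set of at most $2s$ non-exceptional keys, some key uses a table entry that the others do not. By induction, their hash values are independent and uniform.

\paragraph{The stash.} Consider the level with hash function $g$, and let $V\in\F_P^{\hat u}$ be one of its two component vectors. We store $V$ by adding $(V_y,V_yy)$ to each of the $D$ cells of $y$. We decode it by voting, in the style of \cite{IR}: read all cells, and subtract every pair $(y,f)$ that is read from more than $D/2$ of them.

Suppose that $V$ has support $X$ with $|X|\le25s$. At most $0.2|X|$ members of $X$ share $D/2$ or more of their cells, and all others are subtracted correctly. Wrong pairs are read only from shared cells, of which there are at most $0.05D|X|$. So at most $0.1|X|$ wrong pairs are subtracted, and the new support has size at most $0.3|X|$. After $O(\log s)$ rounds we know $V$. Using sorting to count votes, this takes time $O(\sqrt n)$.

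With probability $1-O(n^{-c})$, reading the recovered level leaves at most $4\rho$ errors. An independent algebraic stash of capacity $4\rho$ recovers them. All updates are direct and take time $O(\rho)$, and all tables together occupy $O(\rho|\Sigma|)=O(\sqrt n)$ words.\qed

\end{document}
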